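# Extended affine Weyl groups and Frobenius manifolds: all Dynkin types and all vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slodowy asked whether the orbit space of an extended affine Weyl group carries a Frobenius structure for every marked vertex of the Dynkin diagram. This is known for the classical root systems. We settle the exceptional ones. On the orbit space itself, a rational structure exists for every vertex of $F_4$ and $G_2$, but for $E_6,E_7,E_8$ it exists only for the trivalent vertex. We classify all such structures in exceptional type. After passing to a finite cover the answer is always positive. For every root system and every vertex we construct an algebraic Frobenius structure whose degrees are given by the exponents of the diagram with that vertex deleted.

## 1. Introduction

### 1.1. The problem and known results

Let $R\subset V$ be an irreducible reduced root system of rank $l$, realized and numbered as in [Bo]. Let $W$, $P$, $Q^\vee$ be its Weyl group, weight lattice and coroot lattice. Put $\mathfrak h=V\otimes\mathbb C$, $n=l+1$ and $e^\mu=e^{(\mu,x)}$.

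Fix a vertex $k$ and put $d_k=(\omega_k,\omega_k)$. Let $\varepsilon$ be the least positive integer such that $\varepsilon\omega_k$ is a coweight. The extended affine Weyl group $\widetilde W$ acts on $\mathfrak h\times\mathbb C$. It is generated by $W_a=W\ltimes 2\pi iQ^\vee$ and
$$(x,s)\mapsto(x+2\pi i\varepsilon\omega_k,\ s-2\pi i\varepsilon d_k).$$
In the notation of [DZ, DZZ, DSZZ], $x=2\pi i\mathbf x$ and $s=2\pi i d_kx_{l+1}$. Put $y_j=\sum_{\mu\in W\omega_j}e^\mu$. The orbit space $\mathcal O\cong\mathbb C^l\times\mathbb C^*$ has coordinates $e^{(\omega_j,\omega_k)s/d_k}y_j$ and $e^{s/(\varepsilon d_k)}$. Off its discriminant it carries the flat metric
$$g=\frac{ds^2}{d_k}-(dx,dx).$$

A **rational structure** on $\mathcal O$ will mean a Frobenius structure on a nonempty Zariski open subset of $\mathcal O$, given by rational tensors, whose intersection form is $g$. We assume nothing about the unit $\mathbf e$, the Euler field $E$, the charge or semisimplicity. The following rational structures are known.

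* Dubrovin and Zhang [DZ] constructed one for every vertex of $A_l$ and for one vertex of each other diagram, which we call the *DZ vertex*. It is $k=4$ for $E_l$ and $k=2$ for $D_4,F_4,G_2$. Here $E=\partial_s$ and $\mathbf e=e^{-s}\partial/\partial y_k$.
* Dubrovin, Zhang and Zuo [DZZ] treated every vertex of $B_l$ and $C_l$.
* Dubrovin, Strachan, Zhang and Zuo [DSZZ] treated every vertex of $B_l,C_l,D_l$ and found an additional discrete parameter.

The question for an arbitrary vertex is due to Slodowy (see [DZ]). The exceptional types are left open in [DZZ, §7] and [DSZZ, §1.1]. The later work on these types that I know of, such as [Br, BG1, BG2, Ma], obtains Frobenius structures only at the DZ vertex. The papers [JLTZ] concern a different object, generalized Frobenius manifolds of dimension $l$ with non-flat unit.

### 1.2. New results

Delete the vertex $k$ from the diagram. Divide the exponents of each remaining component by its Coxeter number, and call the resulting numbers $q_1\le\dots\le q_{l-1}$. Put $q_0=0$ and $q_l=1$.

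**Theorem 1.** *For every $R$ and $k$ there are a smooth irreducible variety $M$ of dimension $l+1$, a dominant morphism $\pi:M\to\mathcal O$, and a semisimple Frobenius structure of charge $1$ on $M$, given by regular tensors, with the following properties.*

*(a) Over a Zariski open set $\pi$ is a finite covering, the intersection form is $\pi^*g$, and $E$ is the lift of $\partial_s$.*

*(b) There are flat coordinates $s,t^1,\dots,t^l$, with $e^s$ and the $t^a$ regular on $M$, in which $\mathbf e=\partial/\partial t^l$, $E=\partial_s+\sum q_at^a\partial/\partial t^a$, and the potential is*
$$F=\frac{s\,(t^l)^2}{2d_k}+\frac{t^l}2\sum_{a=1}^{l-1}t^at^{l-a}+G(t^1,\dots,t^{l-1},e^s)$$
*with $G$ an algebraic function.*

*(c) The monodromy group of $x$ along a generic orbit of $\mathbf e$ is $W\ltimes2\pi i\Lambda$, where $\Lambda$ is the lattice spanned by $W\alpha_k^\vee$. It equals $W_a$ if $\alpha_k$ is long, in particular in types $A,D,E$.*

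For $C_l$ these are the degrees found in [DZZ]. For $(E_8,k=8)$ they are $\frac1{18}(1,5,7,9,11,13,17)$, $1$ and $0$. Part (c) shows that the structure does not come from a proper reflection subgroup of $W$.

Let $R'\subset V$ be another irreducible root system of rank $l$, and let $\omega'$ be the fundamental weight of its DZ vertex. If $N^2d_k=(\omega',\omega')$, then the Dubrovin–Zhang structure of $R'$, written in the variables $(x,Ns)$, has intersection form $g$. Call it $\mathrm{DZ}(R',N)$.

**Theorem 2.** *Let $R$ be of type $E_6,E_7,E_8,F_4$ or $G_2$, and let $k$ be any vertex. Up to a translation of $(x,s)$, every rational structure on $\mathcal O$ is $\mathrm{DZ}(R',N)$ with $N\in\mathbb Q^\times$. Here $R'$ is $W$-stable and consists of integer multiples of roots of $R$. Either $R'$ has the same type as $R$, or $R$ has type $F_4$ and $R'$ has type $D_4$.*

**Corollary 3.** *(a) For arbitrary $(R,k)$, a rational structure on $\mathcal O$ exists if and only if $R$ is not of type $E$ or $k$ is the trivalent vertex.*

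*(b) For exceptional $R$, a rational structure with $E=\partial_s$ exists if and only if $k$ is the DZ vertex or an end vertex of $F_4$.*

So for the 18 non-trivalent vertices of $E_6,E_7,E_8$, the cover in Theorem 1 cannot be avoided. We do not compute its minimal degree.

The proof of Theorem 1 is an equivariant version of Dubrovin's construction on Hurwitz spaces [D1, Lecture 5]. For DZ vertices, related spectral curves appear in [Br, BG1]. The proof of Theorem 2 uses Dubrovin's almost duality [D2] and local conditions of the kind introduced by Veselov [Ve] and Feigin [Fe]. Its main new ingredients are constraints coming from the unit field (Lemmas 7 and 8).

### 1.3. Standard facts

Write $\eta$ for the flat metric, $\circ$ for the product and $\mathcal U=E\circ$. Then $g(X,Y)=\eta(\mathcal U^{-1}X,Y)$ and $\eta^{-1}=\mathcal L_{\mathbf e}g^{-1}$. We use the following facts.

**(F1)** [D1, Lecture 3]. At a generic point of a semisimple Frobenius manifold, the eigenvalues $u_i$ of $\mathcal U$ are distinct and form local coordinates. In them
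$$\partial_i\circ\partial_j=\delta_{ij}\partial_i,\quad \mathbf e=\sum\partial_i,\quad E=\sum u_i\partial_i,\quad \eta=\sum\eta_i\,du_i^2,\quad \mathbf e(\eta_i)=0 .$$
In particular, $g$ and $\mathbf e$ determine the structure.

**(F2)** [D2, §3]. On any Frobenius manifold, where $\mathcal U$ is invertible, $X*Y=\mathcal U^{-1}(X\circ Y)$ is a commutative associative product with unit $E$. The tensor $g(X*Y,Z)$ and its covariant derivative with respect to $g$ are totally symmetric.

**(F3)** [DZ]. The Dubrovin–Zhang structures are generically semisimple. The determinant of $\eta$ in the coordinates $e^{(\omega_j,\omega_k)s/d_k}y_j,\ s$ is constant. The flat coordinates are $s$, one function of degree $1$, and $l-1$ functions with degrees in $(0,1)$.

## 2. Proof of Theorem 1

Put $\rho=\omega_k/d_k$ and $\kappa=(\rho,\rho)=1/d_k$.

### Step 1. A family of Galois covers

Let $\beta_1=\beta_2=\alpha_k$, and let $\beta_3,\dots,\beta_n$ be the other simple roots. Let $r_i$ be the reflection in $\beta_i$ and put $b_i=\beta_i/|\beta_i|$. Then $w=r_1\cdots r_n$ is a Coxeter element of the diagram with $k$ deleted. Its fixed space is $\mathbb C\rho$. Choose a basis $v_1,\dots,v_{l-1}$ of $\rho^\perp$ with
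$$wv_a=e^{2\pi iq_a}v_a,\qquad (v_a,v_b)=\delta_{a+b,l},$$
and put $v_0=v_l=\rho$.

Given distinct $u_1,\dots,u_n\in\mathbb C$, take the connected $W$-Galois cover $\lambda:C\to\mathbb P^1$ with monodromy $r_i$ around $u_i$ and monodromy $w$ along a large counterclockwise circle. Mark points $\mathsf p_i$ over $u_i$ and $\mathsf p_\infty$ over $\infty$, with stabilizers $\langle r_i\rangle$ and $\langle w\rangle$. At these points fix local parameters $(\lambda-u_i)^{1/2}$ and $\lambda^{-1/\operatorname{ord}w}$.

By the theory of Hurwitz spaces [RW], these data form an algebraic family $\mathcal C\to B$, where $B$ is a connected finite étale cover of $\{u\in\mathbb C^n:u_i\ne u_j\}$. We may replace $B$ by further such covers. Write $\mathcal C^\circ=\{\lambda\ne\infty\}$. Derivatives $\partial_j=\partial/\partial u_j$ are taken at fixed $\lambda$.

Since $\mathfrak h^W=0$, the Euler characteristic formula for the cover gives
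$$\dim\big(H^1(C,\mathbb C)\otimes\mathfrak h\big)^W=-2l+\sum_i\operatorname{codim}\mathfrak h^{r_i}+\operatorname{codim}\mathfrak h^w=-2l+n+(l-1)=0.$$
Hence:

**(V)** Every $W$-equivariant holomorphic $\mathfrak h$-valued $1$-form on $C$ is zero.

### Step 2. Two bases

Let $\mathcal F$ be the space of equivariant meromorphic maps $f:C\to\mathfrak h$ whose only poles are simple poles over $u_1,\dots,u_n$. By equivariance,
$$f=\psi_i(f)\,b_i(\lambda-u_i)^{-1/2}+O(1)\ \text{ at }\mathsf p_i,\qquad f=\sum_{a=0}^lc_av_a\lambda^{q_a-1}+o(\lambda^{-1})\ \text{ at }\mathsf p_\infty .$$

The map $f\mapsto(c_a)$ is an isomorphism $\mathcal F\to\mathbb C^n$. Indeed, $f\,d\lambda$ is holomorphic over $\mathbb C$, and the $c_a$ encode its principal parts over $\infty$. Injectivity is therefore (V). Any equivariant choice of principal parts has total residue in $\mathfrak h^W=0$. It is thus realized by a form, which we average over $W$.

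So $\mathcal F$ has a basis $f_a=v_a\lambda^{q_a-1}+o(\lambda^{-1})$, $0\le a\le l$. Since $\dim\mathcal F$ is constant, this basis depends algebraically on the point of $B$. In particular the functions $\psi_{ia}=\psi_i(f_a)$ are regular on $B$.

The invariant function $(f_a,f_b)$ is rational in $\lambda$, with at most simple poles at the $u_i$ and residues $\psi_{ia}\psi_{ib}$. Its coefficient of $\lambda^{-1}$ at infinity gives
$$\sum_i\psi_{ia}\psi_{ib}=\begin{cases}\kappa&\{a,b\}=\{0,l\},\\ \delta_{a+b,l}&\text{otherwise.}\end{cases}\tag{1}$$
Thus $\Psi=(\psi_{ia})$ is invertible, and $\mathcal F$ has a second basis $h_j$ with $\psi_i(h_j)=\delta_{ij}$. We have $f_a=\sum_j\psi_{ja}h_j$. Inverting by (1) gives $h_j(\mathsf p_\infty)=\psi_{j0}\rho/\kappa$. Comparing poles and values at infinity, we obtain
$$(h_i,h_j)=\frac{\delta_{ij}}{\lambda-u_i}+\frac{\psi_{i0}\psi_{j0}}\kappa.\tag{2}$$

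### Step 3. Variational formulas

The local expansions show that $(\partial_jf_a+\psi_{ja}\partial_\lambda h_j)\,d\lambda$ is holomorphic on $C$. By (V),
$$\partial_jf_a=-\psi_{ja}\,\partial_\lambda h_j.\tag{3}$$
Expanding at $\mathsf p_i$ gives
$$\partial_j\psi_{ia}=\gamma_{ij}\psi_{ja}\qquad(i\ne j),\tag{4}$$
with $\gamma_{ij}$ independent of $a$.

Put $\mathbf e=\sum\partial_i$ and $E=\sum u_i\partial_i$. Translating $\lambda$ preserves the normalization of $f_a$, and rescaling $\lambda$ by $c$ multiplies it by $c^{q_a-1}$. Hence
$$\mathbf e\,\psi_{ia}=0,\qquad E\psi_{ia}=(q_a-\tfrac12)\psi_{ia}.\tag{5}$$
By (1), each matrix $\partial_m\Psi\cdot\Psi^{-1}$ is skew-symmetric. By (4), the $(i,j)$ entry of their sum is $\gamma_{ij}-\gamma_{ji}$. So (5) gives $\gamma_{ij}=\gamma_{ji}$.

No $\psi_{i0}$ vanishes identically. Otherwise $\partial_if_0=0$ by (3). Near $\mathsf p_i$ we have
$$(f_0,b_i)=\sum_{m\ge0}a_m(u)(\lambda-u_i)^{m-1/2},$$
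and applying $\partial_i$ shows that there is no lowest nonzero $a_m$. Thus $(f_0,b_i)=0$ on the connected curve $C$. By equivariance $f_0$ is orthogonal to $Wb_i$, so $f_0=0$, a contradiction.

### Step 4. The Frobenius structure

On $M=\{\prod_i\psi_{i0}\ne0\}\subset B$ put
$$\partial_i\circ\partial_j=\delta_{ij}\partial_i,\qquad\eta=\sum\psi_{i0}^2\,du_i^2 .$$
By (4) and the symmetry of $\gamma_{ij}$, all the forms $\theta_{ab}=\sum_i\psi_{ia}\psi_{ib}\,du_i$ are closed. Write locally $\theta_{0a}=dt_a$.

The Gram matrix of the $dt_a$ is the constant matrix (1). So $\eta$ is flat, and $\mathbf e=\operatorname{grad}t_0$ is flat. Also
$$\eta(\operatorname{grad}t_a\circ\operatorname{grad}t_b,\ \cdot\ )=\theta_{ab}$$
is closed, so a potential exists. We have $\mathcal L_E\circ=\circ$, and (5) gives $\mathcal L_E\eta=\eta$ and $\mathcal L_E\,dt_a=q_a\,dt_a$. This is a semisimple Frobenius structure of charge $1$.

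A closed regular form $\theta$ with $\mathcal L_E\theta=q\theta$ and $q\neq0$ has the regular homogeneous primitive $\theta(E)/q$. So for $a\ge1$ we can take $t_a$ regular of degree $q_a$. Moreover $E(t_0)=\sum u_i\psi_{i0}^2=\kappa$, because this is the coefficient of $\lambda^{-2}$ in $(f_0,f_0)$.

Put $t^0=t_0/\kappa$, $t^l=t_l/\kappa$, and $t^a=t_a$ otherwise. Then $\mathbf e$, $E$ and $F$ have the form in (b), with $t^0$ in place of $s$. The third derivatives of $G$ are regular. For $a,b<l$, take homogeneous primitives successively in the positive degrees $2-q_a-q_b$, $2-q_a$ and $2$. This shows that $G$ can be chosen regular on $M$.

### Step 5. The period map

Consider the equivariant holomorphic form on $\mathcal C^\circ$
$$\Theta=\sum_j\psi_{j0}h_j\,d(\lambda-u_j)=f_0\,d\lambda-\sum_j\psi_{j0}h_j\,du_j .$$
By (3), $d\Theta=\sum_{i<j}c_{ij}\,du_i\wedge du_j$. Since $dd\Theta=0$, the $c_{ij}$ are constant on fibres. They are equivariant, so they vanish. Thus $\Theta$ is closed.

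Let $\Phi$ be a multivalued primitive of $\Theta$ over a small ball in $B$. As a function of $\lambda$, its monodromy around $u_i$ is an affine map $\tilde r_i$ with linear part $r_i$. This map fixes $\Phi(\mathsf p_i)$, so it is a reflection.

Since $\beta_2,\dots,\beta_n$ is a basis, we can add a constant to $\Phi$ so that $\tilde r_i=r_i$ for $i\ge2$. Then $\tilde r_1(x)=r_1x+c\,\alpha_k^\vee$ for some $c$. The monodromy along the large circle is $x\mapsto wx+c\,\alpha_k^\vee$, which adds $c$ to $(\omega_k,\Phi)$. On the other hand, at $\mathsf p_\infty$,
$$\Phi=\rho\log\lambda+\Phi_\infty+o(1),\qquad (\omega_k,\rho)=1 .$$
Therefore $c=2\pi i$, and the $\tilde r_i$ generate $W\ltimes2\pi i\Lambda\subset W_a$.

So $\Phi$ is a single-valued equivariant map to $T=\mathfrak h/2\pi iQ^\vee$. Such a primitive of $\Theta$ is unique up to the finite group $T^W$. After a finite étale cover of $B$, it is defined on all of $\mathcal C^\circ$.

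This map is algebraic. For $\mu\in P$, the function $e^{(\mu,\Phi)}$ is meromorphic on each fibre. Its divisor is the restriction of a fixed divisor on $\mathcal C$ supported over $\infty$. That divisor is principal on fibres, hence principal over small Zariski open subsets of $B$. There $e^{(\mu,\Phi)}=a\varphi$, where $\varphi$ is a regular unit on $\mathcal C^\circ$ and $a$ is a holomorphic function on the base. The product of the $W$-translates of $e^{(\mu,\Phi)}$ is $1$. So $a^{|W|}$ is regular, and hence so is $a$.

Put $s=-(\omega_k,\Phi_\infty)$. Then $e^{-s}=(e^{(\omega_k,\Phi)}/\lambda)(\mathsf p_\infty)$ is a regular unit on $B$. The formula for $h_j(\mathsf p_\infty)$ gives
$$ds=\kappa^{-1}\sum\psi_{j0}^2\,du_j=dt^0 .$$
So we may take $t^0=s$. The morphism $(t^1,\dots,t^l,e^s)$ is étale on $M$, so $G$ is algebraic in these variables. This proves (b).

After one more finite cover, the roots of $e^s$ occurring in the coordinates of $\mathcal O$ are regular. Then $x=\Phi|_{\lambda=0}$ and $s$ define a morphism $\pi:M\to\mathcal O$. Where all $u_i\ne0$, formula (2) gives
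$$\kappa\,ds^2-(dx,dx)=\sum_i\frac{\psi_{i0}^2}{u_i}\,du_i^2 .$$
The right side is the intersection form. It is nondegenerate, so $\pi$ is dominant. Since $g(E,\cdot)=\kappa\,ds$, we have $E=\partial_s$ in the coordinates $(x,s)$. This proves (a).

Finally, $M$ is invariant under the flow of $\mathbf e$, and $\Theta(\partial_\lambda+\mathbf e)=0$. Flowing for time $\tau$ therefore changes $x$ into $\Phi|_{\lambda=-\tau}$. This proves (c). ∎

*Remark.* The proof works for any linearly independent roots $\beta_3,\dots,\beta_n\perp\omega_k$ whose reflections, together with $r_1$, generate $W$. The degrees are then read from the eigenvalues of $w$. This is an affine counterpart of the role of quasi-Coxeter classes in Dubrovin's conjecture on algebraic Frobenius manifolds (see [Di]).

## 3. The shape of a rational structure

From now on $R$ is exceptional. We use two properties of $W$.

* It has no basic invariants of degree $3$ or $4$.
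* It has the largest order among irreducible Weyl groups of rank $l$.

Fix a rational structure and pull it back to $\mathfrak h\times\mathbb C$.

### 3.1. Normalization

Let $\mathsf c$ be the charge. Then $\mathcal L_Eg=(1-\mathsf c)g$, and $g(E,\cdot)=\eta(\mathbf e,\cdot)$ is closed. So $E$ is an affine vector field in $(x,s)$ with linear part $\frac{1-\mathsf c}2\mathrm{Id}$. Invariance under $W_a$ forces $\mathsf c=1$ and $E=N^{-1}\partial_s$ for a constant $N$.

The function $D=\det\mathcal U$ satisfies $E(D)=nD$. As a function of $s$ it has a nonzero period in $2\pi i\mathbb Q$. Hence $N\in\mathbb Q^\times$. Renaming $Ns$ as $s$, we have
$$E=\partial_s,\qquad g=\kappa\,ds^2-(dx,dx),\qquad\kappa=\frac1{N^2d_k},\qquad D=e^{ns}D_0(x).$$

Let $L\subset\mathbb QR$ be any $W$-stable lattice of rank $l$ such that translations by $2\pi iL$ preserve the structure. One example is $L=Q^\vee$. Put $T=\mathfrak h/2\pi iL$. Then $D_0$, $e^s\mathbf e$, $e^{-s}\mathcal U$ and $*$ are independent of $s$ and rational on $T$.

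For $X,Y\in\mathfrak h$ we can write
$$X*Y=A_XY-\kappa^{-1}(X,Y)E,\qquad A_XY\in\mathfrak h .$$
By (F2), the tensor $A(X,Y,Z)=(A_XY,Z)$ and its derivative are totally symmetric. Associativity gives
$$[A_X,A_Y]Z=\kappa^{-1}\big((Y,Z)X-(X,Z)Y\big).\tag{6}$$

### 3.2. Semisimplicity

**Lemma 4.** *Let $\{f=0\}\subset T$ be a reduced irreducible algebraic hypersurface. Then $(\nabla f,\nabla f)$ does not vanish identically on it.*

*Proof.* Suppose $(\nabla f,\nabla f)=hf$. On the hypersurface, $\nabla f$ is tangent and $\nabla_{\nabla f}\nabla f=\frac12h\nabla f$. So its integral curves are straight. Through a smooth point, the hypersurface therefore contains the line with direction $v=\nabla f\neq0$.

It also contains the Zariski closure of this line, which is a translate of a subtorus. The Lie algebra of a subtorus is defined over $\mathbb Q$, so it contains $\bar v$. Hence $\bar v$ is tangent to the hypersurface. This says $(v,\bar v)=0$, which is impossible. ∎

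**Lemma 5.** *The structure is generically semisimple.*

*Proof.* The rational vector fields form a finite-dimensional algebra over $\mathbb C(\mathcal O)$. Let $\mathfrak a$ be the product of those local factors that are not fields. Put $m=\dim\mathfrak a$ and $D'=\det(\mathcal U|\mathfrak a)=e^{ms}f(x)$.

The Frobenius axioms give $\nabla^\eta_X\mathcal U=X\circ{}+[\nabla^\eta E,\,X\circ{}]$. The derivative of the projector onto $\mathfrak a$ is block off-diagonal. Taking traces, we get
$$X\log D'=\operatorname{tr}(X*{}|\,\mathfrak a).$$
The right side vanishes when $X$ is nilpotent or lies in the complementary ideal. Hence $Z=\operatorname{grad}_g\log D'$ lies in $\mathfrak a$ and annihilates the nilradical. It is then a non-unit in each local factor, so it is nilpotent. Thus $g(Z,Z)=0$, that is,
$$(\nabla\log f,\nabla\log f)=m^2/\kappa .$$
By Lemma 4, $f$ has no zeros or poles on $T$. It is $W$-invariant, so it is constant. Therefore $m=0$. ∎

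By (F1), the characters of $*$ are the forms $d\log u_i$. In particular $\operatorname{tr}A_X=X\log D_0$.

### 3.3. The dual product is trigonometric

**Lemma 6.** *Every component $Y$ of the divisor of $D_0$ has the form $\{e^{\beta_Y}=\zeta_Y\}$, with $\beta_Y$ primitive in the dual lattice $L^*$. If $m_Y$ is the order of $D_0$ along $Y$, then*
$$A=\frac12\sum_Ym_Y\,\frac{\beta_Y^{\otimes3}}{|\beta_Y|^2}\,\frac{e^{\beta_Y}+\zeta_Y}{e^{\beta_Y}-\zeta_Y}.\tag{7}$$

*Proof.* Suppose $A$ has a pole of order $p\geq1$ along $Y=\{f=0\}$. Since the derivative of $A$ is symmetric, its leading term is $b\,f^{-p}df^{\otimes3}$. By Lemma 4, its trace $d\log D_0$ also has a pole of order exactly $p$. So $p=1$, and the poles of $A$ are exactly the components of the divisor of $D_0$.

The closed matrix-valued form $X\mapsto A_X$ has residue $m_Y\Pi$ along $Y$, where $\Pi$ is the orthogonal projector onto the normal line. The residue of a closed form with a simple pole is constant. So $Y$ is locally a hyperplane. Being algebraic, it is a translate of a subtorus.

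The difference of the two sides of (7) is now regular on $T$ and has symmetric derivative. So it equals $A_0+\sum_{\mu\ne0}b_\mu\mu^{\otimes3}e^\mu$ with $A_0$ constant. Its trace is constant and $|\mu|^2\ne0$, so all $b_\mu$ vanish. Both sides of (7) are $W$-invariant, so $A_0$ is an invariant cubic form. Hence $A_0=0$. ∎

Call an affine hyperplane $H\subset\mathfrak h$ lying over some $Y$ *polar*, and put $m_H=m_Y$. Call it *positive* or *negative* according to the sign of $m_H$.

Let $K$ be the intersection of two polar hyperplanes that are neither parallel nor orthogonal. Take linear equations $\ell_H$ centred at a generic point of $K$. The most singular part of (6) there is
$$\sum_{H,H'\supset K}m_Hm_{H'}[\Pi_H,\Pi_{H'}]\frac{\ell_H(X)\,\ell_{H'}(Y)}{\ell_H(x)\,\ell_{H'}(x)}=0 .$$
Put $Y=x$ and take residues. This shows that $\sum_{H\supset K}m_H\Pi_H$ commutes with each $\Pi_H$. On the real plane normal to $K$, this symmetric operator has two non-orthogonal eigenlines, so it is scalar. If $\vartheta_H$ is the angle of the normal of $H$ in that plane, this says
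$$\sum_{H\supset K}m_He^{2i\vartheta_H}=0.\tag{8}$$

### 3.4. The unit field

**Lemma 7.** *The field $\mathbf e$ has no poles off the polar hyperplanes. Let $H$ be polar.*

*(a) If $m_H<0$, then at a generic point of $H$ the field $\mathbf e$ is holomorphic and tangent to $H\times\mathbb C$.*

*(b) If $m_H>0$, then $m_H=2$, and the reflection in $H$ preserves the Frobenius structure. Near a generic point of $H$, the field $\mathbf e$ descends holomorphically to the quotient by this reflection.*

*Proof.* From $g=\sum\eta_i\,du_i^2/u_i$ we get
$$\mathcal L_{\mathbf e}g=-g(\mathbf e*\cdot\,,\cdot).\tag{9}$$
Suppose $\mathbf e$ has a pole with leading term $f^{-p}v$ along a divisor where $*$ is regular. Then the symmetric product of $df$ and $g(v,\cdot)$ vanishes, which forces $v=0$. This proves the first claim.

Near a generic point of $H=\{z=0\}$, take flat coordinates with $g=-dz^2+\sum\pm dz_j^2$. Put $m=m_H$ and write $\mathbf e=a\,\partial_z+\sum b_j\partial_{z_j}$. By (7) and (9),
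$$2\partial_za=-ma/z+\cdots,\qquad\partial_zb_j=\pm\partial_{z_j}a+\cdots,$$
where the dots are linear combinations of $a$ and the $b_j$ with holomorphic coefficients.

Let $p=\operatorname{ord}_za$ and $r=\min_j\operatorname{ord}_zb_j$. The first equation gives $p=-m/2$ or $r\le p-1$. The second gives $r=0$ or $r\ge p+1$. So one of the following holds:

* (i) $r=0$ and $p\ge1$;
* (ii) $p=-m/2$ and $r\ge\min(0,p+1)$.

If $m<0$, both cases give (a).

Now let $m>0$. The operator $z\,\partial_z*$ is holomorphic and equals $m\Pi_H$ on $H$. Its spectral projector $\tilde\Pi$ for the simple eigenvalue near $m$ is holomorphic. The corresponding character of $*$ is $X\mapsto\operatorname{tr}(\tilde\Pi\,X*)$, which is $m\,dz/z$ plus a holomorphic form. So one canonical coordinate is $u=z^m\cdot(\text{unit})$.

Since $\mathbf e(u)=1$, case (i) is impossible. In case (ii) we have $p\le-1$ and $r\ge p+1$, so $\mathbf e(u)$ has order $p+m-1=m/2-1$. Hence $m=2$, $p=-1$ and $r\geq0$.

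Put $t=\sqrt u$. The field $2t\,\mathbf e$ is holomorphic and sends $t$ to $1$. Complete $t$ to a coordinate system $(t,z')$ by first integrals of this field. In the coordinates $(u,z')$ we then have $\mathbf e=\partial_u$.

The tensors $\eta$, $\circ$ and $E-u\mathbf e$ are $\mathbf e$-invariant, so their components in the coordinates $(u,z')$ depend only on $z'$. Hence $t\mapsto-t$ preserves the whole structure, and in particular $g$. It is a nontrivial isometry fixing $H\times\mathbb C$ pointwise, so it is the reflection in $H$. The invariance holds globally by analytic continuation. ∎

The constant $\eta(\mathbf e,\mathbf e)$ is homogeneous of degree $-1$, so it is zero. Therefore $\kappa\,\mathbf e(s)=g(E,\mathbf e)=0$, and
$$\sum\eta_i=0,\qquad\sum\eta_iu_i=g(E,E)=\kappa .$$

The characteristic polynomial of the traceless part of $\mathcal U$ gives $n-1$ independent rational first integrals of $\mathbf e$. So a generic integral curve $x(\tau)$ lies on an algebraic curve in $T$. The time $\tau=\frac1n\operatorname{tr}\mathcal U+\text{const}$ is a rational function on this curve. With $u_i,\eta_i$ the initial values,
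$$-(x',x')=\sum_i\frac{\eta_i}{u_i+\tau},\qquad-A(x',x',x')=\sum_i\frac{\eta_i}{(u_i+\tau)^2}.\tag{10}$$
At a place of the curve over $\tau=\infty$, Puiseux expansion of the characters of $T$ gives
$$x=\rho\log\tau+x_\infty+o(1)\quad\text{for some }\rho\in\mathbb QR.\tag{11}$$

**Lemma 8.** *We have $(\rho,\rho)=\kappa$ and*
$$\sum_Ym_Y\frac{|(\beta_Y,\rho)|^3}{|\beta_Y|^2}=4\kappa>0.\tag{12}$$

*Proof.* The right sides in (10) are asymptotic to $-\kappa\tau^{-2}$ and $-2\kappa\tau^{-3}$. Put $\dot x=\tau x'$, which tends to $\rho$. Then $(\rho,\rho)=\kappa$ and $A(\dot x,\dot x,\dot x)\to2\kappa$. Put $\phi_Y=e^{\beta_Y/2}-\zeta_Ye^{-\beta_Y/2}$. Formula (7) reads
$$A(\dot x,\dot x,\dot x)=\sum_Ym_Y\frac{(\beta_Y,\dot x)^2}{|\beta_Y|^2}\;\tau\frac{d}{d\tau}\log\phi_Y .$$
The last factor has a finite limit, because $\phi_Y$ is algebraic in $\tau$. That limit is $\frac12|(\beta_Y,\rho)|$ whenever $(\beta_Y,\rho)\ne0$. ∎

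### 3.5. The positive hyperplanes

By (12), positive hyperplanes exist. Let $\Gamma$ be the group generated by the reflections in them. By Lemma 7, it preserves the structure.

The linear parts of these reflections, together with $W$, generate a rational reflection group. This group permutes a finite spanning set of lines, so it is finite. It is thus an irreducible Weyl group containing $W$, and so it equals $W$. Hence the positive hyperplanes are orthogonal to roots.

It follows that $\langle\Gamma,W_a\rangle$ is the semidirect product of $W$ and a group of translations. These translations permute the finitely many $Y$, whose normals span $V$. So they form a lattice in $2\pi i\,\mathbb QR$. Thus $\Gamma$ acts on $2\pi iV$ as an infinite, discrete, irreducible reflection group.

By [Bo, V §3 and VI §2.5], $\Gamma$ is the affine Weyl group of a reduced root system $R'$, centred at some point $x_0$. The positive hyperplanes are exactly its mirrors
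$$(\alpha,x-x_0)\in2\pi i\mathbb Z,\qquad\alpha\in R' .$$
The system $R'$ is $W$-stable. So it has the type of $R$, or type $D_4$ when $R=F_4$, or type $A_2$ when $R=G_2$. In all these types the roots are primitive in the weight lattice. Invariance under $2\pi iQ^\vee$ gives $R'\subset P$, so $R'$ consists of integer multiples of roots of $R$.

From now on take $L=Q^\vee(R')$. Then $L^*$ is the weight lattice of $R'$, and there is exactly one positive $Y$ for each positive root of $R'$.

Let $a,b$ be unit vectors. The only invariants of $W$ of degrees $2$ and $4$ are multiples of powers of the norm. So the averages of $(wa,b)^2$ and $(wa,b)^4$ over $w\in W$ equal their spherical values $1/l$ and $3/(l(l+2))$. By the Jensen and Cauchy–Schwarz inequalities, the average of $|(wa,b)|^3$ lies between $l^{-3/2}$ and $l^{-3/2}\sqrt{3l/(l+2)}$. Applying this to (12) gives
$$\sum_{Y\text{ negative}}|m_Y|\,|\beta_Y|\ <\ 2\sqrt{\frac{3l}{l+2}}\ \sum_{\alpha\in R'_+}|\alpha| .\tag{13}$$

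## 4. There are no negative hyperplanes

**Proposition 9.** *All polar hyperplanes are positive, and $R'$ is not of type $A_2$.*

Conditions (8) and (13) do not depend on the unit of length, so we choose it conveniently when applying them.

### Types $E_6,E_7,E_8$

Normalize $|\alpha|^2=2$ for $\alpha\in R'$. Consider a primitive weight that is neither a root nor minuscule. Its length is at least $\sqrt2$. Its stabilizer is a parabolic subgroup of order at most $|W(A_4\times A_1)|$, $|W(A_6)|$, $|W(D_7)|$ respectively. So its orbit spans at least $108$, $288$, $1080$ distinct lines.

The right side of (13) is at most $108\sqrt2$, $193\sqrt2$, $372\sqrt2$ respectively. Hence every $\beta_Y$ is a root or a minuscule weight. The minuscule weights have squared length $4/3$ for $E_6$ and $3/2$ for $E_7$.

Suppose $H$ is negative, with normal $\beta$. Choose a root $\alpha$ with $(\alpha,\beta)=1$ and a mirror $H'$ with normal $\alpha$. Let $\nu\neq\pm\alpha$ be a root or minuscule weight in the plane spanned by $\alpha$ and $\beta$. Then $(\nu,\alpha)\in\{0,\pm1\}$.

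The components of $\nu$ and $\beta$ orthogonal to $\alpha$ are rationally proportional. Their squared lengths lie in $\{2,\frac32,\frac43,\frac56,1\}$, and no two distinct numbers in this set have a square ratio. So the two components agree up to sign. Hence $\pm\nu\in\beta+\mathbb Z\alpha$, which forces $\pm\nu\in\{\beta,\beta-\alpha\}$.

The polar hyperplanes through $H\cap H'$ are therefore $H'$, $H$, and the reflection of $H$ in $H'$. Let $\vartheta$ be the angle between $\alpha$ and $\beta$. Condition (8) becomes
$$2+2m_H\cos2\vartheta=0,\qquad\cos2\vartheta=|\beta|^{-2}-1<0 .$$
This contradicts $m_H<0$.

### Type $F_4$

Choose coordinates in which $R'$ is either the standard system $\hat R$ of type $F_4$ or its set of long roots. In both cases $L^*=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$, and $\hat R$ consists of the vectors of squared length $1$ or $2$ in this lattice.

Any other primitive vector has length at least $\sqrt3$ and stabilizer of order at most $12$. Its orbit thus spans at least $48$ lines. Since
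$$48\sqrt3>83>2\sqrt2\cdot12(1+\sqrt2),$$
inequality (13) shows that all $\beta_Y$ lie in $\hat R$.

Two roots at an angle of $120^\circ$ span a plane containing exactly three root lines. By (8), if two polar hyperplanes have such normals, then the third hyperplane through their intersection is polar, and all three multiplicities are equal. So a negative and a positive hyperplane cannot have normals of the same length. This settles the case $R'=\hat R$.

Now let $R'$ be the set of long roots, and suppose that negative hyperplanes exist. Their normals are short roots. The set
$$S=\{a\in\mathbb C:\ \text{the hyperplane }(\beta,x)=a\text{ is polar}\}$$
does not depend on the short root $\beta$, by $W$-invariance. We have $S=-S$. By the previous paragraph, $S+S\subset S$ and all negative hyperplanes have the same multiplicity $m$.

In particular $0\in S$. Since $D_0$ is invariant under the reflection in $\beta^\perp$, the number $m$ is even. Put $\mathsf m=|m|\cdot\#(S/2\pi i\mathbb Z)$. Then (13) gives $12\,\mathsf m<48$, so $\mathsf m=2$.

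Let $\operatorname{Re}x\to\infty$ inside the dominant chamber of $\hat R$. By (7), $A$ tends to a constant tensor whose cubic form is proportional to
$$\frac12\sum_{\alpha>0\text{ long}}(\alpha,X)^3-\sum_{\beta>0\text{ short}}(\beta,X)^3 .$$
Put $\Sigma=X_2^2+X_3^2+X_4^2$. The terms involving $X_1$ are
$$(3X_1^3+3X_1\Sigma)-(2X_1^3+3X_1\Sigma)=X_1^3 .$$
So the limits of $A_{\partial_1}$ and $A_{\partial_2}$ commute. This contradicts (6).

### Type $G_2$

Translate so that $x_0=0$. By Lemma 7, $e^s\mathbf e$ descends to a polynomial vector field $\xi$ on $\mathfrak h/\Gamma\cong\mathbb C^2$. Each $\Gamma$-orbit of negative lines maps to an irreducible curve $\{f=0\}$, and $\xi(f)=hf$ for a polynomial $h$.

We claim that the image of the generic integral curve $x(\tau)$ in $\mathbb C^2$ is polynomial in $\tau$. At a place over a finite value $\tau_0$ we have $x=\rho'\log(\tau-\tau_0)+O(1)$ with $\rho'$ real. By (10), $(x',x')$ has at most a simple pole in $\tau$, so $\rho'=0$. The image curve is therefore bounded near $\tau_0$. It solves a holomorphic differential equation, so it is unbranched there. An entire algebraic function is a polynomial, which proves the claim.

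Along this curve $f$ is a nonzero polynomial in $\tau$ that divides its own derivative. So each such $f$ is constant along the curve.

Put $\delta=\prod_{\alpha\in R'_+}(e^{\alpha/2}-e^{-\alpha/2})$. The function $D_0$ is a constant times $\delta^2$ times a product of powers of the polynomials $f$. Along the curve we thus have
$$\delta^2=\text{const}\cdot(u_1+\tau)(u_2+\tau)(u_3+\tau).$$
So $\delta$ changes sign along a large circle. The monodromy $\sigma\in\Gamma$ of $x(\tau)$ along this circle therefore has determinant $-1$. In rank two, its linear part is then the reflection in some $\alpha\in R'$.

By (11), $\sigma$ preserves the line $\ell=x_\infty+\mathbb C\rho$ and translates it by $2\pi i\rho$. It follows that
$$(\alpha,\rho)=0,\qquad(\alpha,x_\infty)\in\pi i\mathbb Z.\tag{14}$$

Suppose there is a $\Gamma$-orbit of negative lines, with equation $f$. The form $d\log f-\sum d\log\phi_Y$, summed over this orbit, is constant and $W(R')$-invariant, hence zero. So $\prod|\phi_Y|$ is constant along the curve. Some factor tends to infinity, because the $\beta_Y$ span the plane. Another factor must then tend to zero, which means that $\ell$ belongs to the orbit.

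Hence the negative lines form the single orbit of $\ell$. They are not mirrors, so by (14) they are the lines
$$(\alpha',x)\in\pi i+2\pi i\mathbb Z,\qquad\alpha'\in W(R')\alpha .$$
Let $m<0$ be their multiplicity. Take $\alpha',\alpha''\in W(R')\alpha$ at $120^\circ$, and consider the point where $(\alpha',x)=(\alpha'',x)=\pi i$. A mirror with normal $\alpha'+\alpha''$ passes through it. Measure angles from this normal.

The two negative lines through the point contribute $2m\cos120^\circ=-m>0$ to (8). The mirrors through the point are equiangular. They contribute $2$ if there is only one, and $0$ otherwise. This contradicts (8), so there are no negative lines.

Finally, suppose $R'$ has type $A_2$. In suitable orthonormal coordinates, the limit of (7) in the dominant chamber has cubic form
$$|\alpha|\left(\tfrac54X_1^3+\tfrac94X_1X_2^2\right).$$
Then (6) gives $\kappa^{-1}=A_{111}A_{122}-A_{122}^2=\frac38|\alpha|^2$. On the other hand, $\rho$ is rational and orthogonal to $\alpha$. So $\kappa=(\rho,\rho)$ is $3|\alpha|^2$ times a rational square. Since $|\alpha|^2\in\mathbb Q$, this would make $2$ a rational square. This contradiction completes the proof of Proposition 9. ∎

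## 5. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** The assertions about $R'$ follow from §3.5 and Proposition 9. After translating by $x_0$, formula (7) becomes
$$A=\sum_{\alpha\in R'_+}\frac{\alpha^{\otimes3}}{|\alpha|^2}\coth\frac{(\alpha,x)}2 .$$

Now consider the Dubrovin–Zhang structure of $R'$. It is $W$-invariant, because diagram automorphisms of $R'$ fix the DZ vertex. So Lemma 6 applies to it. The Jacobian of the basic invariants of $R'$ is a constant times the Weyl denominator $\delta$. By (F3), the function $D_0$ of this structure is therefore a constant times $\delta^2$.

Hence the two structures have the same tensor $A$. By (6) they have the same $\kappa$, that is, $N^2d_k=(\omega',\omega')$. Thus they share $g$, $E$ and $*$.

Let $u_i,\eta,\mathbf e$ refer to the Dubrovin–Zhang structure, and use tildes for the given one. The characters of $*$ agree, so $\tilde u_i=c_iu_i$ for constants $c_i$. Then
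$$\tilde{\mathbf e}=\sum c_i^{-1}\partial_i,\qquad\tilde\eta=\sum c_i\eta_i\,du_i^2 .$$
From $\mathcal L_{\tilde{\mathbf e}}\tilde\eta=0$ we get $\tilde{\mathbf e}(\eta_i)=0$. So $\tilde{\mathbf e}$ is a Killing field of $\eta$, and its components in the flat coordinates of $\eta$ are affine functions.

Since $[E,\tilde{\mathbf e}]=-\tilde{\mathbf e}$, the component along a flat coordinate of degree $q$ has degree $q-1$. By (F3), no nonzero affine function has negative degree, and only constants are killed by $E$. So $\tilde{\mathbf e}$ is a constant multiple of $\mathbf e$. A translation of $s$ makes the two units equal, and (F1) finishes the proof. ∎

**Proof of Corollary 3.** Existence for the classical types and for DZ vertices is given by [DZ, DZZ, DSZZ].

*Type $E$.* By Theorem 2, $R'=jR$ for an integer $j$, and $N^2d_k=j^2d_4$. So $d_k/d_4$ is a rational square. The values are as follows.

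| type | $d_1,\dots,d_l$ | classes modulo squares |
|---|---|---|
| $E_6$ | $\frac43,2,\frac{10}3,\mathbf 6,\frac{10}3,\frac43$ | $3,2,30,\mathbf 6,30,3$ |
| $E_7$ | $2,\frac72,6,\mathbf{12},\frac{15}2,4,\frac32$ | $2,14,6,\mathbf 3,30,1,6$ |
| $E_8$ | $4,8,14,\mathbf{30},20,12,6,2$ | $1,2,14,\mathbf{30},5,3,6,2$ |

Hence $k=4$.

*Existence for $F_4$ and $G_2$.* For the remaining vertices take the following systems $R'$. In each case $\omega'=N\omega_k$.

| $(R,k)$ | $R'$ | type of $R'$ | $N$ |
|---|---|---|---|
| $(F_4,1)$ | $R_{\rm long}$ | $D_4$ | $1$ |
| $(F_4,4)$ | $R_{\rm short}$ | $D_4$ | $1$ |
| $(F_4,3)$ | $R_{\rm long}\cup2R_{\rm short}$ | $F_4$ | $2$ |
| $(G_2,1)$ | $R_{\rm long}\cup3R_{\rm short}$ | $G_2$ | $3$ |

Let $y'_j$ be the basic invariants of $R'$, and let $y'$ be the one attached to $\omega'$. The unit of $\mathrm{DZ}(R',N)$ is $e^{-Ns}\partial/\partial y'$. We check that $\widetilde W$ preserves it.

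* The group $W$ permutes the $y'_j$ and fixes $y'$.
* Since $R'\subset P$, translation by $2\pi i\nu$ with $\nu\in Q^\vee$ multiplies each $y_j'$ by a constant. For $y'$ this constant is $e^{2\pi i(\omega',\nu)}=1$.
* In these types $\varepsilon\omega_k\in Q^\vee$. The extra generator shifts $Ns$ by $-2\pi i(\omega',\varepsilon\omega_k)\in2\pi i\mathbb Z$.

So $\widetilde W$ preserves $g$ and the unit. By (F1), the structure descends to a rational structure on $\mathcal O$. This proves (a).

*Part (b).* The condition $E=\partial_s$ means $N=1$. It remains to exclude $(F_4,3)$ and $(G_2,1)$.

For $(F_4,3)$ we would need $(\omega',\omega')=3$. If $R'$ has type $D_4$, then $\omega'$ is a root of $R'$, so $(\omega',\omega')$ is $j^2$ or $2j^2$ for an integer $j$. If $R'$ has type $F_4$, then $(\omega',\omega')$ is three times the squared length of a long root of $R'$, so it is at least $6$.

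For $(G_2,1)$ we would need $(\omega',\omega')=2$. But $\omega'$ is a long root of $R'\subset P$, so $(\omega',\omega')\ge6$. ∎

## References

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4, 5 et 6, Masson, 1981.

[Br] A. Brini, *$E_8$ spectral curves*, arXiv:1711.05958.

[BG1] A. Brini, K. van Gemst, *Mirror symmetry for extended affine Weyl groups*, J. Éc. polytech. Math. 9 (2022), 907–957.

[BG2] A. Brini, K. van Gemst, *The Saito determinant for extended affine Weyl discriminant strata*, arXiv:2608.26817.

[Di] Y. Dinar, *On classification and construction of algebraic Frobenius manifolds*, arXiv:0706.0960.

[D1] B. Dubrovin, *Geometry of 2D topological field theories*, Lecture Notes in Math. 1620 (1996), 120–348.

[D2] B. Dubrovin, *On almost duality for Frobenius manifolds*, Amer. Math. Soc. Transl. Ser. 2, 212 (2004), 75–132.

[DSZZ] B. Dubrovin, I. A. B. Strachan, Y. Zhang, D. Zuo, *Extended affine Weyl groups of BCD-type: their Frobenius manifolds and Landau–Ginzburg superpotentials*, Adv. Math. 351 (2019); arXiv:1510.08690.

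[DZ] B. Dubrovin, Y. Zhang, *Extended affine Weyl groups and Frobenius manifolds*, Compositio Math. 111 (1998), 167–219.

[DZZ] B. Dubrovin, Y. Zhang, D. Zuo, *Extended affine Weyl groups and Frobenius manifolds – II*, arXiv:math/0502365.

[Fe] M. Feigin, *Trigonometric solutions of WDVV equations and generalized Calogero–Moser–Sutherland systems*, SIGMA 5 (2009).

[JLTZ] L. Jiang, S.-Q. Liu, Y. Tian, Y. Zhang, *Generalized Frobenius manifold structures on the orbit spaces of affine Weyl groups I, II*, arXiv:2506.13656, arXiv:2602.21532.

[Ma] J. Ma, *On orbifold quantum cohomology of foldings of ADE resolutions*, arXiv:2607.11766.

[RW] M. Romagny, S. Wewers, *Hurwitz spaces*, Sémin. Congr. 13, Soc. Math. France (2006), 313–341.

[Ve] A. P. Veselov, *Deformations of the root systems and new solutions to generalised WDVV equations*, Phys. Lett. A 261 (1999), 297–302.
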